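\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\e}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Mp}{\mathrm{Mp}_2}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sn}{\mathsf n}
\newcommand{\sa}{\mathsf a}
\newcommand{\sw}{\mathsf w}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\pmat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\re}{Re}
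\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\PV}{PV}
\allowdisplaybreaks

\title{The optimal error term for partition parts in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $24\nmid R$, Bringmann, Nazaroglu, and van Ittersum approximated the number of parts congruent to $r$ modulo $R$ in the partitions of $n$ by a Rademacher-type sum of length $\sqrt n$, with error $O_R(n^{3/4}\log n)$. We prove that the error is $O_R(1)$ for every $R$, and that this is best possible in general. More precisely, it is $O_R(n^{-\delta})$ apart from a term which comes from unary theta functions and occurs only if $24n-1=t\ell^2$ with $t\mid R$. We compute this term for prime $R$. For almost all $n$ the error is $O(n^{-1/4+\e})$.
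\end{abstract}

\maketitle

\section{Introduction and statement of results}

Hardy and Ramanujan \cite{HR} showed that about $\sqrt n$ terms of the Circle Method determine the partition function $p(n)$ exactly, because the remaining error tends to zero. It is natural to ask whether the error also tends to zero for partition statistics whose generating functions are not modular. We study this question for the number of parts in an arithmetic progression, where the answer depends on the modulus.

For $R\in\N$ and $r\in\{1,\dots,R\}$, let $\cT_{R,r}(n)$ count the parts congruent to $r$ modulo $R$ in all partitions of $n$. With $e(x):=e^{2\pi ix}$, $q:=e(\tau)$, and the Dedekind eta function $\eta$, we have
\[
\sum_{n\ge1}\cT_{R,r}(n)q^{n-\frac1{24}}=\frac{F_{R,r}(\tau)}{\eta(\tau)},\qquad
F_{R,r}(\tau):=\sum_{\substack{m\ge1\\ m\equiv r\ (\mathrm{mod}\ R)}}\frac{q^m}{1-q^m}.
\]
Beckwith and Mertens \cite{BM15,BM17} found the leading asymptotics of $\cT_{R,r}(n)$ and of the difference $\cT_{R,r}(n)-\cT_{R,R-r}(n)$. Bringmann, Nazaroglu, and van Ittersum \cite{BNvI} then determined the modular transformations of $F_{R,r}$ and obtained all exponentially large terms. Their main theorem \cite[Theorem 1.2]{BNvI} gives an explicit sum $\cM_{R,r}(n)$ over moduli up to $\sqrt n$, recalled in \eqref{eq:main}, such that
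\begin{equation}\label{eq:old}
E_{R,r}(n):=\cT_{R,r}(n)-\cM_{R,r}(n)\ll_R n^{\frac34}\log(n)\qquad(24\nmid R).
\end{equation}
They left open the case $24\mid R$, where an integral in $\cM_{R,r}(n)$ has a singularity at an endpoint. This singularity is integrable, so we use the same definition for all $R$.

Our main result removes the condition on $R$ and determines $E_{R,r}(n)$ up to a negative power of $n$. Throughout we write
\[
24n-1=t\ell^2\qquad(t,\ell\in\N,\ t\text{ squarefree}),
\]
so that $t\equiv23\pmod{24}$ and $\gcd(\ell,6)=1$.

\begin{thm}\label{thm:main}
There is an absolute constant $\delta>0$ such that, for all $R\in\N$ and $r\in\{1,\dots,R\}$,
\[
\cT_{R,r}(n)=\cM_{R,r}(n)+\vartheta_{R,r}(t,\ell)+O_R\big(n^{-\delta}\big),
\]
where $\vartheta_{R,r}(t,\ell)$ vanishes unless $t\mid R$ and depends on $\ell$ only modulo $24R$. In particular,
\[
E_{R,r}(n)=O_R(1).
\]
\end{thm}

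Only $O_R(\sqrt X)$ integers $n\le X$ satisfy $t\mid R$. For all other $n$ we obtain a formula of Hardy--Ramanujan type.

\begin{cor}
If $n$ is sufficiently large in terms of $R$ and $t\nmid R$, then $\cT_{R,r}(n)$ is the integer nearest to $\cM_{R,r}(n)$. This covers all large $n$ if no divisor of $R$ is $23\pmod{24}$, for example if $R\le22$.
\end{cor}

We next compute $\vartheta_{R,r}$ for prime $R$, where only $R=t$ needs to be considered. Let $\spt(m)$ be the total number of smallest parts in the partitions of $m$, with $\spt(0):=0$. Put $c_t(m):=\sum_{d\mid m}\leg dt$ for $m\ge1$, and let $c_t(0)$ be half the class number of $\Q(\sqrt{-t})$.

\begin{thm}\label{thm:prime}
Let $t\equiv23\pmod{24}$ be prime and $n_t:=\frac{t+1}{24}$. Then
\[
\vartheta_{t,r}(t,\ell)=\Delta_t\leg rt\leg{12}\ell,\qquad
\Delta_t:=\frac{12}{t^2-1}\sum_{m=0}^{n_t}c_t(m)\big(2m\,p(n_t-m)-\spt(n_t-m)\big),
\]
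and $\Delta_t\neq0$. If $R$ is any multiple of $t$, then $E_{R,r}(n)$ does not tend to zero for some $r$.
\end{thm}

For example, $\Delta_{23}=\frac1{88}$, so that
\[
\cT_{23,r}(n)=\cM_{23,r}(n)+\frac1{88}\leg r{23}\leg{12}\ell+O\big(n^{-\delta}\big)\qquad(24n-1=23\ell^2).
\]
Thus $O_R(1)$ is the optimal replacement for \eqref{eq:old} that is valid for all $R$. The error is much smaller for most $n$.

\begin{thm}\label{thm:mean}
For all $R$, $r$, and $\e>0$, we have
\[
\sum_{n\le X}|E_{R,r}(n)|^2\ll_{R,\e}X^{\frac12+\e}.
\]
In particular, $|E_{R,r}(n)|\le n^{-\frac14+\e}$ for all $n$ outside a set of density zero.
\end{thm}

\begin{remark}
By Theorem \ref{thm:prime}, the exponent $\frac12$ cannot be lowered in general. Our value of $\delta$ is very small, and we have not optimized it. Theorem \ref{thm:mean} suggests that every $\delta<\frac14$ is admissible, but we do not prove this. We also do not give a closed formula for $\vartheta_{R,r}$ if $R$ is composite.
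\end{remark}

The closest earlier results concern modular and mock modular forms. Power savings in the truncated series for $p(n)$ were found by Folsom--Masri \cite{FM}, Ahlgren--Andersen \cite{AA18}, and Andersen--Wu \cite{AW}. In weight $\frac12$, which is the weight relevant here, Weil-type bounds only lead to an error $O(n^\e)$. Ahlgren and Dunn \cite{AD} passed this barrier for the mock theta function $f(q)$, and Sun \cite{Sun} did so for ranks modulo $3$. Theta functions are known to produce main terms in sums of Kloosterman sums with fixed arguments; see \cite{GS} and \cite[Theorem 3]{AA16}. Endpoint singularities for false theta quotients of weight zero were treated in \cite[Section 8]{JU}.

The additional difficulty here is that the non-modularity of $F_{R,r}$ twists the Kloosterman sums by cotangent sums. Their Fourier series do not converge absolutely, so we need cancellation for many frequencies at once. We obtain it from norms of compactly supported Poincar\'e series on the metaplectic group. Such series and the use of Sobolev norms are familiar from \cite{CPS,TT}, and our treatment of the resulting Sali\'e sums follows Iwaniec \cite{Iwa} and Duke--Friedlander--Iwaniec \cite{DFI}.

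Section \ref{sec:prelim} collects the results that we quote on exponential sums and automorphic forms. In Section \ref{sec:ford} we write $\cM_{R,r}(n)$ as a sum of integrals over complete Ford circles, which makes the condition $24\nmid R$ unnecessary. Section \ref{sec:kloos} contains the bounds on sums of Kloosterman sums. We prove Theorem \ref{thm:main} in Section \ref{sec:proof}, and Theorems \ref{thm:prime} and \ref{thm:mean} in Section \ref{sec:further}.

\section{Preliminaries}\label{sec:prelim}

From now on, implied constants may depend on $R$ and $\e$, while exponents written as $O(1)$ are absolute. The entries of a matrix are denoted by $a,b,c,d$, and we put
\[
\xi:=n-\tfrac1{24},\qquad Q:=24R,\qquad D:=Q\xi=Rt\ell^2.
\]

\subsection{Kloosterman sums}
Define $\nu$ on $\SL(\Z)$ by $\eta(\gamma\tau)=\nu(\gamma)\sqrt{c\tau+d}\,\eta(\tau)$, with the principal branch. For $c>0$ and $d\ge0$, the number $\nu(\gamma)$ equals $\leg dc$ if $c$ is odd and $\leg cd$ if $c$ is even, up to a root of unity. This root depends only on $\gamma$ modulo $24$ and equals $1$ on $\Gamma(24)$ \cite[Chapter 4]{Kno}. For $\rho\in\SL(\Z)$, $m\in\frac1Q\Z$, and $c\in\N$, let
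\[
S_\rho(m,\xi;c):=\sum_{\substack{\gamma\equiv\rho\ (\mathrm{mod}\ Q)\\ 0\le a,d<Qc}}\overline{\nu(\gamma)}\,e\Big(-\frac{\xi a+md}c\Big),
\]
where $\gamma\in\SL(\Z)$ has lower left entry $c$.

For $\gcd(2y,k)=1$, the Sali\'e sum $\sum_{d\bmod k}\leg dk e(\frac{y\bar d+zd}k)$ is $O(k^{1/2+\e})$ for all $z\in\Z$. Moreover,
\begin{equation}\label{eq:salie}
\sum_{d\bmod k}\leg dk e\Big(\frac{y(d+\bar d)}k\Big)=\epsilon_k\sqrt k\leg yk\sum_{v^2\equiv1\ (\mathrm{mod}\ k)}e\Big(\frac{2yv}k\Big),
\end{equation}
where $\epsilon_k\in\{1,i\}$ depends on $k$ modulo $4$; see \cite[Section 12.3]{IK}.

\begin{lem}\label{lem:weil}
Write $c=c_0c_1$, where $c_1$ is the largest divisor of $c$ coprime to $6D$. Then we have $S_\rho(m,\xi;c)\ll c_0c_1^{1/2+\e}$. For $Y\ge0$ and $Y'\ge1$ with $Y+Y'\ll\xi$, we have, uniformly in $m$,
\[
\sum_{Y<c\le Y+Y'}c^{-\frac12}|S_\rho(m,\xi;c)|\ll\big(Y'+Y^{\frac12}\big)\xi^\e.
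\]
\end{lem}

\begin{proof}
The summation conditions fix $a$ and $d$ modulo $Q$ and require $ad\equiv1+b_\rho c\pmod{Qc}$, where $b_\rho$ is the upper right entry of $\rho$. By quadratic reciprocity, $\nu(\gamma)$ is $\leg d{c_1}$ times a function of $d$ modulo $Qc_0$. The sum therefore factors into a sum of $O(c_0)$ terms modulo $Qc_0$ and a Sali\'e sum modulo $c_1$. This proves the first bound. There are $O(\xi^\e)$ possible values of $c_0\le Y+Y'$, and each contributes $\ll c_0^{1/2}(Y'/c_0+1)\xi^\e$ to the second sum.
\end{proof}

We also use the following bound of Duke, Friedlander, and Iwaniec \cite[Theorems 1--3]{DFI}. For $y\in\N$ and complex sequences $\alpha,\beta$ supported on $(N_1,2N_1]$ and $(N_2,2N_2]$,
\begin{equation}\label{eq:dfi}
\sum_{\gcd(k_1,k_2)=1}\alpha_{k_1}\beta_{k_2}\,e\Big(\frac{y\overline{k_2}}{k_1}\Big)\ll\|\alpha\|_2\|\beta\|_2\,(y+N_1N_2)^{\frac{14}{29}}(N_1+N_2)^{\frac1{58}+\e}.
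\end{equation}

\subsection{The metaplectic group and theta functions}
The group $\Mp(\R)$ consists of pairs $(g,\jmath)$, where $g\in\SL(\R)$ and $\jmath$ is a holomorphic square root of $c\tau+d$. We write $[g]$ for the pair with the principal branch, and put
\[
\sn(x):=\big[\pmat{1&x\\0&1}\big],\qquad \sa(y):=\big[\diag\big(y^{\frac12},y^{-\frac12}\big)\big],\qquad \sw(v):=\big[\pmat{0&-1/v\\v&0}\big]\qquad(y,v>0).
\]
A function is \emph{genuine} if it changes sign with $\jmath$. The map $\gamma\mapsto\gamma^*:=(\gamma,\eta(\gamma\tau)/\eta(\tau))$ is the usual splitting of $\Gamma(24)$. Set $\Gamma:=\Gamma(Q)$.

Let $\cL$ be the space of genuine $L^2$-functions on $\SL(\Q)\backslash\Mp(\A)$, and let $K=\prod_pK_p$ be the standard lift of the principal congruence subgroup of level $Q$. Strong approximation identifies $\cL^K$ with the genuine $L^2$-functions on $\Gamma^*\backslash\Mp(\R)$. For smooth $\Psi\in\cL^K$ and $\mu\in\frac1Q\Z$, put
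\[
W_\Psi(\mu,g):=\frac1Q\int_0^Q\Psi(\sn(x)g)e(-\mu x)\,dx.
\]
Let $\mathbf e$ be the character of $\Q\backslash\A$ extending $e$. For $\mu\in\Q^\times$, let $\Omega_\mu$ be the Weil representation on Schwartz functions $\varphi$ on $\A$ in which $\sn(x)$ multiplies $\varphi(y)$ by $\mathbf e(\mu xy^2)$. We call $g\mapsto\sum_{y\in\Q}(\Omega_\mu(g)\varphi)(y)$ a \emph{theta function of index} $\mu$. Only the square class of $\mu$ matters, and different classes give orthogonal subspaces of $\cL$. Let $\Pi$ be the orthogonal projection onto the closed span of all theta functions.

We need the following known spectral gap.
\begin{itemize}
\item[(SG)] For each prime $p$, the space $(1-\Pi)\cL$ is a direct integral of irreducible representations of $\Mp(\Q_p)$ which are tempered or are complementary series of exponent at most $\frac14$.
\end{itemize}
The normalization is such that the even Weil representation has exponent $\frac12$. Indeed, the continuous spectrum is induced from unitary characters \cite{MW}. By Waldspurger \cite{Wal80,Wal91}, the discrete spectrum of $(1-\Pi)\cL$ corresponds to cuspidal representations of $\mathrm{PGL}_2(\A)$, and the correspondence preserves temperedness and local exponents. These exponents are at most $\frac7{64}$ \cite{BB}.

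\begin{lem}\label{lem:hecke}
Let $\mu_0=\pm\frac t{24}$, and let $\Psi\in\cL^K$ be smooth.
\begin{enumerate}
\item There is a bounded operator $U=U(\mu_0,\ell)$ on $\cL^K$, commuting with $\Mp(\R)$ and $\Pi$, such that
\[
W_\Psi\big(\mu_0\ell^2,\sa(\ell^{-2})g\big)=W_{U\Psi}(\mu_0,g)\qquad\text{and}\qquad\|U(1-\Pi)\|\ll\ell^{-\frac34+\e}.
\]
\item If $\Psi=\Pi\Psi$, then $\ell^{1/2}W_\Psi(\mu_0\ell^2,\sa(\ell^{-2})g)$ vanishes unless $t\mid R$ and depends on $\ell$ only modulo $Q$.
\item Let $R=t$ be prime. Suppose that $\Psi$ lies in the closed span of the theta functions of index $\mu_0$ and is left invariant under $\sn(24)$. If $\sigma\in\Gamma(24)$ and $\sigma\equiv\diag(\bar v,v)\pmod t$, then $\Psi(\sigma^*g)=\leg vt\Psi(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\mathcal W(\Psi):=\int_{\Q\backslash\A}\Psi(\sn(x)g)\mathbf e(-\mu_0x)\,dx$. By left invariance under $\diag(\ell,\ell^{-1})\in\SL(\Q)$, the left-hand side equals $\mathcal W(\prod_ps_p\Psi)$, where $s_p$ is right translation by a lift of this matrix at $p$. It suffices to find local Hecke operators $U_p$ with $\mathcal W\circ s_p=\mathcal W\circ U_p$ on $K_p$-fixed vectors, and to bound their norms on $(1-\Pi)\cL^K$. Let $p^j\,\|\,\ell$. If $j=0$, then $s_p$ normalizes $K_p$ and we take $U_p=s_p$.

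Let $j\ge1$ and $p\nmid Q$. Since $\mathrm{ord}_p(\mu_0)\in\{0,1\}$, Shimura's Hecke relations \cite[Section 1]{Shi} apply. Up to a factor of modulus one, they allow us to take for $p^jU_p$ the coefficient of $Y^j$ in
\[
\big(1-\chi p^{-\frac12}Y\big)\big(1-\mathsf T_pY+Y^2\big)^{-1},\qquad \chi\in\{0,\pm1\}.
\]
Here $\mathsf T_p$ is the normalized operator $T(p^2)$, which has eigenvalue $p^s+p^{-s}$ on the principal series with parameter $s$. By (SG), the norm of $U_p$ is at most $2(j+1)p^{-3j/4}$.

Let $j\ge1$ and $p\mid Q$, and let $e_p$ be the average over $K_p$. The group $K_p$ is the product of its upper unipotent subgroup and its lower triangular subgroup. The first fixes $\mathcal W$ and the second fixes $s_p\Psi$, so we may take $U_p=e_ps_pe_p$. By the same factorization, this equals $V_p^j$ up to a unitary factor, where $V_p:=e_p\diag(p,p^{-1})e_p$. In an irreducible representation, the $K_p$-fixed space has dimension $O_Q(1)$ by uniform admissibility. The nonzero eigenvalues of $V_p$ on it are eigenvalues of $\diag(p,p^{-1})$ on the Jacquet module (see \cite[Section 4]{Cas}). By (SG), they have modulus at most $p^{-3/4}$. As $\|V_p\|\le1$, Schur triangularization gives $\|V_p^j\|\ll p^{(-3/4+\e)j}$. Multiplying the local bounds proves (1).

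(2) We may assume that $\Psi$ is a theta function of index $\mu_0$ with $\varphi=\varphi_\infty\otimes\varphi_f$ and $\varphi_f$ fixed by $K$, since the other square classes do not contribute. The quantity in question is then
\[
\sum_\pm\varphi_f(\pm\ell)\,(\Omega_{\mu_0}(g)\varphi_\infty)(\pm1).
\]
Invariance under the two unipotent subgroups of $K$ means that $\varphi_f$ and its Fourier transform with respect to $\mathbf e(2\mu_0xy)$ are supported on $\{y:Q\mu_0y^2\in\widehat\Z\}$. Hence $\varphi_f$ has period $Q$. If $p\mid t$ and $p\nmid R$, then in the $p$-adic variable $\varphi_f$ is supported on $\Z_p$ and invariant under $p^{-1}\Z_p$, so it vanishes.

(3) Now $\varphi_f$ may also be taken to be fixed by $\sn(\Z_t)$. In the $t$-adic variable it is then supported on $\Z_t$ and invariant under $\Z_t$. On the characteristic function of $\Z_t$, the element $\diag(v,v^{-1})$ acts by the Hilbert symbol $(v,\mu_0)_t=\leg vt$. At all other primes $\sigma$ lies in $K_p$.
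\end{proof}

\section{The main term and Ford circles}\label{sec:ford}

\subsection{Modular transformation}
Let $\gamma\in\SL(\Z)$ with $c>0$, and put $x_\gamma:=-\frac dc$. Then we have $\gamma(x_\gamma+iw)=\frac ac+\frac i{c^2w}$. With $(h,k,h',z)=(a,c,-d,\frac1w)$, Theorem 1.1 of \cite{BNvI} states that, for $\re(w)>0$,
\begin{equation}\label{eq:trans}
\begin{gathered}
F_{R,r}\big(\gamma(x_\gamma+iw)\big)=cwH_\gamma(w),\\
H_\gamma(w):=C_\gamma\Log(w)+A_\gamma+\frac{B_\gamma}w+\sum_{\mu\in\frac1R\Z\setminus\{0\}}G_{\gamma,\mu}(w)e(\mu x_\gamma).
\end{gathered}
\end{equation}
Here $A_\gamma,B_\gamma,C_\gamma$ are the constants of \cite[Subsection 3.2]{BNvI} divided by $c$, and
\begin{gather*}
G_{\gamma,\mu}(w):=\alpha_\gamma(\mu)e^{-2\pi\mu w}+\beta_\gamma(\mu)J(\mu,w),\qquad J(\mu,w):=\PV\int_0^\infty\frac{se^{-2\pi ws}}{\mu(s-\mu)}\,ds,\\
\alpha_\gamma(\mu):=\frac i4\sum_{m_1m_2=R\mu}(\sgn m_1+\sgn m_2)\psi_\gamma(m_1,m_2),\qquad
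\beta_\gamma(\mu):=\frac1{2\pi}\sum_{m_1m_2=R\mu}\psi_\gamma(m_1,m_2).
\end{gather*}
Carrying out the sum over $\nu_1$ in the definition of the Weil multiplier in \cite{BNvI} gives
\[
\psi_\gamma(m_1,m_2)=\frac1R\sum_{\substack{j\bmod R\\ cj+dm_2\equiv r\ (\mathrm{mod}\ R)}}e\Big(-\frac{jm_1}R\Big).
\]
With $R_c:=\gcd(R,c)$, we have $C_\gamma=\frac{R_c}{2\pi R}$ if $R_c\mid r$ and $C_\gamma=0$ otherwise. The sawtooth and logarithmic terms in the definition of $A_\gamma$ combine to values $\Log(1-e(y))$. Summing them with the relation $\sum_{j\bmod k}\Log(1-e(y+\frac jk))=\Log(1-e(ky))$ and its limiting case $y\to0$, we find
\[
-2\pi RA_\gamma=\begin{cases}
R_c\Log\big(1-e\big(\frac{ar}{R_c}\big)\big)&\text{if }R_c\nmid r,\\[2pt]
R_c\log\big(\frac{2\pi R}{R_c}\big)+\sum_{1\le j\le R,\ cj\equiv r\ (\mathrm{mod}\ R)}\frac{\Gamma'}\Gamma\big(\frac jR\big)&\text{if }R_c\mid r.
\end{cases}
\]
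These formulas show that $H_\gamma$ depends only on the double coset of $\gamma$ under integral translations, so that \eqref{eq:trans} needs no normalization of $a$ and $d$. They also give the following property.
\begin{itemize}
\item[(P)] The quantities $A_\gamma,C_\gamma,\alpha_\gamma,\beta_\gamma$ depend only on $\gamma$ modulo $R$. They are unchanged by $(r,a,c,d)\mapsto(vr,\bar va,vc,vd)$ for $v\in(\Z/R\Z)^\times$.
\end{itemize}

For $G$ holomorphic on $\re(w)>0$, let $\|G\|:=\sup_{\re(w)\ge1/4}|G(w)|/\log(2+|w|)$. We have $\alpha_\gamma(\mu),\beta_\gamma(\mu)\ll|\mu|^\e$, and $\alpha_\gamma(\mu)=0$ for $\mu<0$. By \cite[Lemma 2.3]{BNvI},
\begin{equation}\label{eq:J}
|J(\mu,w)|\le\pi\mathbf 1_{\mu>0}\,e^{-2\pi\mu\re(w)}+(\mu\re(w))^{-2}.
\end{equation}
Setting $G_{\gamma,0}(w):=C_\gamma\Log(w)+A_\gamma$, we thus have $\|G_{\gamma,\mu}\|\ll(1+|\mu|)^{-2+\e}$ for all $\mu\in\frac1R\Z$.

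The constant $B_\gamma$ is a cotangent sum and does not satisfy (P). The transformation law itself provides a Fourier expansion for it.

\begin{lem}\label{lem:B}
Let $X\ge2$ and $b_\gamma(\mu):=-X^{-10}G_{\gamma,\mu}(X^{-10})$ for $\mu\ne0$. If $c\le2\sqrt X$, then
\[
B_\gamma=\sum_{\mu\ne0}b_\gamma(\mu)e(\mu x_\gamma)+O\big(X^{-9}\big),\qquad b_\gamma(\mu)\ll\frac{|\mu|^{-1+\e}}{1+|\mu|X^{-10}}.
\]
For $0<|\mu|\le X$ we have $b_\gamma(\mu)=-\frac{\beta_\gamma(\mu)}{2\pi\mu}+O(X^{-9})$. Moreover, $\|H_\gamma\|\ll c^\e$.
\end{lem}

\begin{proof}
At $w=X^{-10}$ the left-hand side of \eqref{eq:trans} is exponentially small, which gives the expansion. If $|\mu|w\ge1$, then we bound $b_\gamma(\mu)$ by \eqref{eq:J}. If $|\mu|w\le1$, then we use
\[
J(\mu,w)=\frac1{2\pi\mu w}-e^{-2\pi\mu w}\mathrm{Ei}(2\pi\mu w)=\frac1{2\pi\mu w}+O\Big(\log\frac2{|\mu|w}\Big).
\]
Taking $X=2c^2$ gives $B_\gamma\ll c^\e$ and hence the last claim.
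\end{proof}

\subsection{Complete Ford circles}
Below, $\sum_\gamma$ runs over the double cosets with $c>0$, that is, over the fractions $\frac ac$ modulo $1$. Put $\zeta_\gamma:=e(-\frac38-\frac{\xi a}c)\overline{\nu(\gamma)}$. For $\kappa>0$ and $s\in\R$, let
\[
\cJ_\kappa(s):=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{2\pi\left(sw+\frac\xi{c^2w}\right)}\frac{dw}{w^{\kappa+1}}
=\begin{cases}\big(\frac{sc^2}\xi\big)^{\frac\kappa2}I_\kappa\big(\frac{4\pi}c\sqrt{s\xi}\big)&\text{if }s>0,\\0&\text{if }s\le0.\end{cases}
\]
In this notation, the main term of \cite[Theorem 1.2]{BNvI} is $\cM_{R,r}(n)=\sum_{\gamma,\,c\le\sqrt n}\cM_\gamma(n)$, where
\begin{multline}\label{eq:main}
\cM_\gamma(n):=\frac{2\pi i\zeta_\gamma}{c^{3/2}}e\Big(-\frac{x_\gamma}{24}\Big)\bigg(-C_\gamma\,\partial_\kappa\cJ_\kappa\big(\tfrac1{24}\big)\big|_{\kappa=\frac12}+A_\gamma\cJ_{\frac12}\big(\tfrac1{24}\big)+B_\gamma\cJ_{\frac32}\big(\tfrac1{24}\big)\\
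+\sum_{0<\mu<\frac1{24}}\alpha_\gamma(\mu)e(\mu x_\gamma)\cJ_{\frac12}\big(\tfrac1{24}-\mu\big)
+\sum_{\mu\ne0}\beta_\gamma(\mu)e(\mu x_\gamma)\PV\int_0^{\frac1{24}}\frac{s\,\cJ_{\frac12}(\frac1{24}-s)}{\mu(s-\mu)}\,ds\bigg).
\end{multline}
The five summands give, in order, the terms containing $K^{[1]},\dots,K^{[5]}$ there. If $24\mid R$, then $\mu=\frac1{24}$ occurs. Its integral converges absolutely because $\cJ_{1/2}(s)=O(s^{1/2})$ as $s\to0^+$.

For $\tau=\gamma(x_\gamma+iw)$, equation \eqref{eq:trans} gives
\begin{equation}\label{eq:form}
\frac{F_{R,r}(\tau)}{\eta(\tau)}e(-\xi\tau)\,d\tau=\frac{\zeta_\gamma}{c^{3/2}}\,\frac{H_\gamma(w)}{\eta(x_\gamma+iw)}\,e^{\frac{2\pi\xi}{c^2w}}\frac{dw}{w^{3/2}}.
\end{equation}
The line $\re(w)=1$ corresponds to the Ford circle at $\frac ac$, whose upper arc is used in Rademacher's path \cite{Rad}.

\begin{lem}\label{lem:ford}
For every $R$, the term $\cM_\gamma(n)$ is the integral of \eqref{eq:form} over the whole line $\re(w)=1$.
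\end{lem}

\begin{proof}
The integral converges absolutely since $\|H_\gamma\|<\infty$. Shifting the line to the right shows that only the first term $e(-\frac{x_\gamma}{24})e^{\pi w/12}$ of $1/\eta(x_\gamma+iw)$ contributes. By \eqref{eq:J}, we may then integrate \eqref{eq:trans} term by term. For fixed $\mu$, the truncated integrals defining the principal value $J(\mu,w)$ are uniformly bounded on $\re(w)=1$, because the sine integral is bounded. Dominated convergence therefore allows us to interchange the principal value and the integral over $w$. This gives \eqref{eq:main}.
\end{proof}

\subsection{A formula for the error}
Let $\omega_0\ge0$ be smooth and positive exactly on $(\frac12,\infty)$. Put $\omega(\tau):=\omega_0(\im\tau)/\sum\omega_0(\im\gamma^{-1}\tau)$, where the sum is over the cusps $\gamma\infty\in\Q\cup\{\infty\}$. Then $\omega$ is smooth and $1$-periodic, it vanishes for $\im(\tau)\le\frac12$, it equals $1$ for $\im(\tau)\ge2$, and $\sum\omega(\gamma^{-1}\tau)=1$. For $u>0$, let $\mathcal C_u$ be the positively oriented circle $\re(\frac1w)=u^2$, and define
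\begin{equation}\label{eq:Lambda}
\Lambda[G](u,x):=\bigg(\int_{\mathcal C_u}\omega(x+iw)-\mathbf 1_{u\le1}\int_{1-i\infty}^{1+i\infty}\bigg)\frac{G(w)}{\eta(x+iw)}\,e^{\frac{2\pi}{u^2w}}\frac{dw}{w^{3/2}}.
\end{equation}
For $n\ge3$, we insert the partition of unity into Cauchy's formula for $\cT_{R,r}(n)$ on the line $\im(\tau)=\frac1\xi$ and unfold. With \eqref{eq:form} and Lemma \ref{lem:ford}, this gives
\begin{equation}\label{eq:E}
E_{R,r}(n)=\sum_\gamma\frac{\zeta_\gamma}{c^{3/2}}\Lambda[H_\gamma]\Big(\frac c{\sqrt\xi},x_\gamma\Big)+O\big(\xi^{-\frac14+\e}\big).
\end{equation}
The error term is the trivial bound for the modulus $c=\sqrt n$, which occurs if $n$ is a square.

\begin{lem}\label{lem:Lambda}
The function $\Lambda[G]$ vanishes for $u\ge\sqrt2$. For $u\ne1$ and $j,k\ge0$, we have
\[
\partial_u^j\partial_x^k\Lambda[G](u,x)\ll_{j,k}\|G\|\,u^{\frac13-2j}.
\]
\end{lem}

\begin{proof}
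The circle $\mathcal C_u$ has diameter $u^{-2}$, which gives the first claim. For $\frac12\le u\le2$, the bound follows by differentiating under the integral signs, after rescaling $\mathcal C_u$ to $\mathcal C_1$.

Let $u<\frac12$ and shift the line to $\re(w)=2$. By Cauchy's theorem, its part inside $\mathcal C_u$ cancels the part of $\mathcal C_u$ with $\re(w)\ge2$. There remain two half-lines and the two arcs
\[
w=s\pm\frac iu\sqrt{s(1-u^2s)}\qquad\big(\tfrac12\le s\le2\big).
\]
On these paths, $|w|\gg\frac1u$ and $\re(\frac1w)\le u^2$, and all derivatives of $\omega$ and $1/\eta$ are bounded. By Cauchy's estimates, $G$ and its derivatives are $\ll\|G\|\log(2+|w|)$. The arcs have length $O(\frac1u)$, so the integrals are $\ll\|G\|u^{1/2}\log\frac1u$. A derivative in $x$ costs a bounded factor. A derivative in $u$, whether of the exponential, the parametrization, or the endpoints, costs $O(u^{-2})$.
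\end{proof}

\section{Bounds on sums of Kloosterman sums}\label{sec:kloos}

For a function $f$ on $(0,\infty)$ which vanishes on $(2,\infty)$, define
\[
\Sigma_\rho(m,f;n):=\xi^{-\frac34}\sum_{c\ge1}S_\rho(m,\xi;c)f\Big(\frac c{\sqrt\xi}\Big).
\]
For $T\ge4$, we call $f$ \emph{$T$-admissible} if it is smooth, is supported in $[\frac1T,2]$, and satisfies $|f^{(j)}|\le T^6$ for $j\le2$. This section proves the following result.

\begin{prop}\label{prop:key}
There are absolute constants $N\ge1$ and $0<\delta_0<\frac15$ such that the following statements hold for all $T$-admissible $f$.
\begin{enumerate}
\item For $M\ge1$, we have
\[
\sum_{|m|\le M}|\Sigma_\rho(m,f;n)|^2\ll T^N\big(M\xi^{-\frac12}+M^{\frac12}\xi^\e\big).
\]
\item We have
\[
\Sigma_\rho(m,f;n)=\vartheta_\rho(m,f;t,\ell)+O\big(T^N(1+|m|)\xi^{-\delta_0}\big),
\]
where $\vartheta_\rho(m,f;t,\ell)$ depends on $\ell$ only modulo $Q$ and vanishes unless $t\mid R$ and $m\ge0$.
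\item If $R=t$ is prime and $\sigma$ is as in Lemma \ref{lem:hecke}\,(3), then $\vartheta_{\sigma\rho}=\leg vt\vartheta_\rho$.
\end{enumerate}
\end{prop}

\subsection{Diagonal sums}
Write $S(c):=S_I(\xi,\xi;c)$, where $I$ is the identity matrix. This sum vanishes unless $Q\mid c$. The next lemma adapts the treatment of Sali\'e sums in \cite{DFI,Iwa} to our setting.

\begin{lem}\label{lem:diag}
Let $\delta_1:=\frac1{4000}$. If $t\ge\xi^{1/2}$ and $Y\le4\xi$, then $\sum_{c\le Y}c^{-1/2}S(c)\ll\xi^{1-\delta_1}$.
\end{lem}

\begin{proof}
We may assume that $\xi$ is large. Let $Z:=\xi^{1/1566}$ and factor $c=c_0c_1$ as in Lemma \ref{lem:weil}. By that lemma, the terms with $c\le\xi/Z$ or $c_0>Z$ contribute $O(\xi^{1+\e}Z^{-1/2})$.

Fix one of the $O(\xi^\e)$ values $c_0\le Z$ with $Q\mid c_0$, and put $L:=Qc_0$. We have
\[
S(c)=\sum_{\substack{d\bmod Lc_1\\ d\equiv1\ (\mathrm{mod}\ Q)}}\leg{c_0}d\leg d{c_1}e\Big(-\frac{D(d+\bar d)}{Lc_1}\Big).
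\]
The Chinese Remainder Theorem and \eqref{eq:salie} give
\[
c^{-\frac12}S(c)=\lambda(c_1)\leg D{c_1}\sum_{v^2\equiv1\ (\mathrm{mod}\ c_1)}e\Big(\frac{2D\bar Lv}{c_1}\Big),
\]
where $\lambda$ has period $L$ and $|\lambda|\le c_0^{1/2}$. The pairs $\pm v$ correspond to the coprime factorizations $c_1=k_1k_2$ with $k_1<k_2$, through $v\equiv1\pmod{k_1}$ and $v\equiv-1\pmod{k_2}$. For this $v$,
\[
\frac{2D\bar Lv}{c_1}\equiv\frac{4D\,\overline{Lk_2}}{k_1}+\frac{2D\,\overline{c_1}}L-\frac{2\xi}c\pmod1.
\]
We remove the last term by partial summation, at the cost of a factor $O(Z)$. We also fix $k_1$ and $k_2$ modulo $L$, at the cost of a factor $L^2$. It remains to bound, for $Y'\le4\xi$,
\begin{equation}\label{eq:bilinear}
\sum_{k_1<k_2,\ k_1k_2\le Y'}\leg D{k_1k_2}e\Big(\pm\frac{4D\,\overline{Lk_2}}{k_1}\Big),
\end{equation}
where $k_1,k_2$ are coprime and lie in fixed reduced classes modulo $L$.

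Suppose first that $k_1\le\xi^{1/6}$. Since $t>L$ is squarefree, some prime factor of $t$ does not divide $L$. It divides $D$ to an odd power, and we may assume that it does not divide $k_1$. Hence the product of $\leg D\cdot$ with any character modulo $Lk_1$ is nonprincipal. By the P\'olya--Vinogradov inequality, each class of $k_2$ modulo $Lk_1$ contributes $O((DLk_1)^{1/2+\e})$. In total these terms give $O(L^{1/2}\xi^{11/12+\e})$.

For $k_1>\xi^{1/6}$, we split into dyadic ranges and separate the variables in the two inequalities by Perron's formula, losing a factor $\xi^\e$. We then apply \eqref{eq:dfi} to the variables $k_1$ and $Lk_2\ll L\xi^{5/6}$. This gives
\[
\ll\xi^{\frac12+\e}(L\xi)^{\frac{14}{29}}\big(L\xi^{\frac56}\big)^{\frac1{58}}=L^{\frac12}\xi^{1-\frac1{348}+\e}.
\]
The same bound therefore holds for \eqref{eq:bilinear}. Altogether, the sum in the lemma is
\[
\ll\xi^{1+\e}\big(Z^{-\frac12}+Z^4\xi^{-\frac1{348}}\big)\ll\xi^{1-\frac1{3132}+\e}.\qedhere
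\]
\end{proof}

\subsection{Poincar\'e series}
For $\phi\in C_c^\infty(\R\times\R_{>0})$, let $\Phi$ be the smooth genuine function with $\Phi([g]):=e(-\frac bd)\phi(c,d)$ for $d>0$ and $\Phi([g]):=0$ otherwise. Define
\[
P_{\xi,\phi}(g):=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Phi(\sa(\xi)\gamma^*g),
\]
where $\Gamma_\infty$ is the group of translations by $Q\Z$. This is a smooth, compactly supported element of $\cL^K$. We take inner products over $\Gamma\backslash\SL(\R)$, using the Haar measure $dx\,dc\,dd$ in the coordinates $\sn(x)g_{c,d}$, where $g_{c,d}:=[\pmat{1/d&0\\c&d}]$. Unfolding gives
\begin{equation}\label{eq:unfold}
\langle\Psi,P_{\xi,\phi}\rangle=Q\xi\iint W_\Psi\big(-\xi,\sa(\xi^{-1})g_{c,d}\big)\overline{\phi(c,d)}\,dc\,dd.
\end{equation}
Combining this with Lemma \ref{lem:hecke}\,(2), we obtain the following statement.
\begin{itemize}
\item[(T)] The function $\xi^{-3/4}\Pi P_{\xi,\phi}$ lies in the closed span of the theta functions of index $-\frac t{24}$. It vanishes unless $t\mid R$ and depends on $\ell$ only modulo $Q$.
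\end{itemize}

\begin{lem}\label{lem:norm}
Let $M\ge1$. Suppose that $\phi$ is supported in $[-\frac1M,\frac1M]\times[\frac1T,2]$, with $\phi\ll T^{O(1)}M$ and $\partial_c\phi\ll T^{O(1)}M^2$. Then, with $\delta_0:=\delta_1/9$,
\begin{align}
\xi^{-\frac32}\|P_{\xi,\phi}\|^2&\ll T^{O(1)}\big(M\xi^{-\frac12}+M^{\frac12}\xi^\e\big),\label{eq:norm1}\\
\xi^{-\frac34}\|(1-\Pi)P_{\xi,\phi}\|&\ll T^{O(1)}M^{\frac12}\xi^{-\delta_0}.\label{eq:norm2}
\end{align}
\end{lem}

\begin{proof}
We unfold one copy of $P_{\xi,\phi}$ and split the other into double cosets. For $c>0$ we have
\[
\sa(\xi)[\gamma]\sa(\xi)^{-1}=\sn\big(\tfrac{\xi a}c\big)\sw\big(\tfrac c\xi\big)\sn\big(\tfrac{\xi d}c\big),
\]
and $\gamma^{-1}$ contributes the complex conjugate of the term for $\gamma$. Therefore
\begin{equation}\label{eq:geom}
\|P_{\xi,\phi}\|^2=Q\xi\|\phi\|_2^2+2\re\sum_{c\ge1}S(c)\,\mathcal I\Big(\frac c\xi\Big),
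\end{equation}
where $\mathcal I(v):=\int\overline{\Phi(g)}\Phi(\sw(v)g)\,dg$. Substituting $x=z/v$, we find
\[
\mathcal I(v)=\frac1v\int_0^\infty e\Big(\frac{z+z^{-1}}v\Big)\iint\overline{\phi(c,d)}\,\phi\Big(\frac vd+zc,zd\Big)\,dc\,dd\,dz.
\]
On the support of the integrand, $\frac1{2T}\le z\le2T$ and $v\le\frac4M$. Hence
\[
\mathcal I(v)\ll T^{O(1)}Mv^{-1},\qquad \mathcal I'(v)\ll T^{O(1)}Mv^{-3}.
\]
The first term of \eqref{eq:geom} is $\ll T^{O(1)}M\xi$. By Lemma \ref{lem:weil}, the terms with $c\le v_0\xi$ contribute $\ll T^{O(1)}Mv_0^{1/2}\xi^{3/2+\e}$ for any $v_0\le4$. Taking $v_0=\frac4M$ proves \eqref{eq:norm1}.

If $t\ge\xi^{1/2}$, then Lemma \ref{lem:diag} and partial summation show that the terms with $c>v_0\xi$ contribute $\ll T^{O(1)}Mv_0^{-3/2}\xi^{3/2-\delta_1}$. The choice $v_0=\xi^{-\delta_1/2}$ gives $\|P_{\xi,\phi}\|^2\ll T^{O(1)}M\xi^{3/2-\delta_1/4+\e}$, which implies \eqref{eq:norm2}.

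If $t<\xi^{1/2}$, then $\ell>\xi^{1/4}$. By \eqref{eq:unfold} and Lemma \ref{lem:hecke}\,(1), we have $P_{\xi,\phi}=\ell^2U^*P_{t/24,\phi}$. Applying \eqref{eq:norm1} with $\frac t{24}$ in place of $\xi$, we obtain
\[
\xi^{-\frac34}\|(1-\Pi)P_{\xi,\phi}\|\ll\ell^{-\frac14+\e}\,t^{-\frac34}\|P_{t/24,\phi}\|\ll T^{O(1)}M^{\frac12}\xi^{-\frac1{16}+\e}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Fix an even smooth function $V\ge0$ with integral $1$ and support in $[-\frac18,\frac18]$. Its Fourier transform satisfies $\widehat V\ge\frac12$ on $[-1,1]$. Take
\[
\phi(c,d):=MV\Big(\frac{Mc}d\Big)f(d).
\]
For $\Psi\in\cL^K$ smooth, write $\Psi^\rho(x):=\overline{\nu(\rho)}\,\Psi([\rho]\sn(x)\sw(1)^{-1})$.

If $\gamma=\gamma_0\rho$ with $\gamma_0\in\Gamma(24)$, then $\gamma_0^*[\rho]$ and $[\gamma]$ differ by the sign $\nu(\rho)\overline{\nu(\gamma)}$. For $c>0$ and $v:=c/\sqrt\xi$, we have
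\[
\sa(\xi)[\gamma]\sn(x)\sw(1)^{-1}=\sn\big(\tfrac{\xi a}c\big)\Big[\pmat{1/v&0\\-v(x+d/c)&v}\Big].
\]
The branch is checked at $x=-\frac dc$, $v=1$ and follows in general by continuity. For $c\le0$ the lower right entry is not positive, so $\Phi$ vanishes. Poisson summation over the shifts of $d$ by $Qc\Z$ now gives
\begin{equation}\label{eq:fourier}
\xi^{-\frac34}P_{\xi,\phi}^\rho(x)=\frac1Q\sum_{m\in\frac1Q\Z}\widehat V\Big(\frac mM\Big)\Sigma_\rho(m,f;n)e(-mx).
\end{equation}

The map $(x,y,s)\mapsto[\rho]\sn(x)\sw(1)^{-1}\sa(y)\sn(s)$ is a local diffeomorphism. Applying Sobolev's inequality in $(y,s)$ near $(1,0)$ and integrating over $x$, we get
\begin{equation}\label{eq:trace}
\int_0^Q|\Psi^\rho(x)|^2dx\ll\sum_{\mathcal D}\|\mathcal D\Psi\|^2.
\end{equation}
Here $\mathcal D$ runs over the monomials of degree at most two in the right derivatives along $\sa$ and $\sn$. These derivatives commute with $\Pi$. They act on $P_{\xi,\phi}$ by applying $\frac12(c\partial_c-d\partial_d)$ and $c\partial_d-2\pi id^{-2}$ to $\phi$, and all resulting functions satisfy the hypotheses of Lemma \ref{lem:norm}. Part (1) follows from \eqref{eq:fourier}, Parseval's identity, \eqref{eq:trace}, and \eqref{eq:norm1}.

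For (2), take $M=1+|m|$ and define
\[
\vartheta_\rho(m,f;t,\ell):=\frac{\xi^{-3/4}}{\widehat V(m/M)}\int_0^Q(\Pi P_{\xi,\phi})^\rho(x)e(mx)\,dx.
\]
The error bound follows from \eqref{eq:fourier}, \eqref{eq:trace}, and \eqref{eq:norm2}. The remaining claims follow from (T), since a theta function of negative index has no positive frequencies at any cusp.

Finally, $P_{\xi,\phi}$ is left invariant under $\sn(24)$, because $\sn(24)$ normalizes $\Gamma^*$ and $24\xi\in\Z$. The same holds for $\Pi P_{\xi,\phi}$. Thus (3) follows from Lemma \ref{lem:hecke}\,(3) and the sign rule above with $\gamma_0=\sigma$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Since $\Lambda[G](u,x+1)=e(-\frac1{24})\Lambda[G](u,x)$, we can expand
\[
Q^{-2}e\big(-\tfrac38\big)u^{-\frac32}\Lambda[G](u,x)=\sum_{j\in\Z}f_j[G](u)\,e\big(\big(j-\tfrac1{24}\big)x\big).
\]
By Lemma \ref{lem:Lambda}, for $u\ne1$ and $k\le2$ we have
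\begin{equation}\label{eq:fj}
\partial_u^kf_j[G](u)\ll\|G\|(1+|j|)^{-3}u^{-\frac76-2k}.
\end{equation}
We insert \eqref{eq:trans} and Lemma \ref{lem:B}, with $X=\xi$ and $b_\gamma(0):=0$, into \eqref{eq:E}. Each double coset has $Q^2$ representatives with $0\le a,d<Qc$. Using (P), we obtain
\begin{equation}\label{eq:expand}
E_{R,r}(n)=\sum_{\rho\in\Gamma\backslash\SL(\Z)}\ \sum_{j\in\Z}\ \sum_{\mu\in\frac1R\Z}\Sigma_\rho\Big(\mu+j-\tfrac1{24},\,f_j[G_{\rho,\mu}]+b_\rho(\mu)f_j[w^{-1}];\,n\Big)+O\big(\xi^{-\frac14+\e}\big).
\end{equation}
Let $T\ge4$ and $M:=T^{2N+2}$, and suppose that $M\le\xi$. In particular, $T\le\xi^{1/4}$.

We first smooth the weights. Choose a smooth function $0\le\chi_T\le1$ with $\chi_T^{(k)}\ll T^k$, which vanishes within distance $\frac1T$ of $\{0,1\}$ and equals $1$ at distance at least $\frac2T$ from this set. By Lemma \ref{lem:weil} and \eqref{eq:fj}, uniformly in $m$,
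\begin{equation}\label{eq:smooth}
\Sigma_\rho(m,(1-\chi_T)f_j[G];n)\ll\frac{\|G\|\,\xi^\e T^{-1/3}}{(1+|j|)^3},\qquad
\Sigma_\rho(m,\chi_Tf_j[G];n)\ll\frac{\|G\|\,\xi^\e}{(1+|j|)^3}.
\end{equation}
We have $\sum_\mu(\|G_{\rho,\mu}\|+|b_\rho(\mu)|)\ll\xi^\e$. Hence inserting $\chi_T$ into all weights in \eqref{eq:expand} costs $O(\xi^\e T^{-1/3})$. Each $\chi_Tf_j[G]$ is a $T$-admissible function times a constant of size $O(\|G\|(1+|j|)^{-3})$.

We next truncate the sums. By \eqref{eq:smooth}, the terms with $|j|>M$, and the terms containing $G_{\rho,\mu}$ with $|\mu|>M$, contribute $O(\xi^\e M^{-1})$. Now consider the terms containing $b_\rho(\mu)$ with $|j|\le M$ and $M'<|\mu|\le2M'$, where $M'\ge M$. By the Cauchy--Schwarz inequality, Lemma \ref{lem:B}, and Proposition \ref{prop:key}\,(1), they contribute
\[
\ll\frac{T^{N/2}(M'\xi)^\e}{1+M'\xi^{-10}}\Big(\xi^{-\frac14}+(M')^{-\frac14}\Big).
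\]
The sum over dyadic $M'\ge M$ is $\ll\xi^\e(T^{N/2}\xi^{-1/4}+T^{-1/2})$.

There remain $O(M^2)$ terms. In these we replace $b_\rho(\mu)$ by $-\beta_\rho(\mu)/(2\pi\mu)$ for $\mu\ne0$, with a negligible error by Lemma \ref{lem:B}. The weights no longer depend on $n$, and we apply Proposition \ref{prop:key}\,(2) to each term. Thus, for a sufficiently large absolute constant $N'$,
\begin{equation}\label{eq:approx}
E_{R,r}(n)=\vartheta^T_{R,r}(t,\ell)+O\big(\xi^\e T^{-\frac13}+T^{N'}\xi^{-\delta_0}\big)\qquad\big(4\le T\le\xi^{\delta_0/N'}\big).
\end{equation}
Here $\vartheta^T_{R,r}(t,\ell)$ is a finite linear combination of the terms $\vartheta_\rho$. It therefore vanishes unless $t\mid R$ and depends on $\ell$ only modulo $Q$.

Put $\delta:=\delta_0/(8N')$ and $T:=\xi^{4\delta}$, with $n$ large. If $t\nmid R$, then \eqref{eq:approx} gives $E_{R,r}(n)\ll\xi^{-\delta}$. If $t\mid R$, then we fix $t$ and the class of $\ell$ modulo $Q$. Let $n'$ be another integer with the same data, such that $\xi':=n'-\frac1{24}\in[\xi,\xi^2]$. Using \eqref{eq:approx} for $n$ and $n'$ with the same $T$, we obtain
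\[
E_{R,r}(n)-E_{R,r}(n')\ll\xi^{-\delta}.
\]
For large $\xi$, there is such an $n'$ with $\xi'\ge\xi^{3/2}$. Iterating, we see that the bound holds for all $n'\ge n$ with these data. Hence $E_{R,r}(n')$ converges along the class to a limit $\vartheta_{R,r}(t,\ell)$, and $E_{R,r}(n)-\vartheta_{R,r}(t,\ell)\ll\xi^{-\delta}$. \qed

\section{Proof of Theorems \ref{thm:prime} and \ref{thm:mean}}\label{sec:further}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
Let $R=t$. By (P) and Proposition \ref{prop:key}\,(3), we have $\vartheta^T_{t,vr}=\leg vt\vartheta^T_{t,r}$ for $t\nmid v$, with $vr$ read modulo $t$. By \eqref{eq:approx}, the same holds for $\vartheta_{t,r}$. It therefore suffices to prove that
\begin{equation}\label{eq:twist}
\sum_{r=1}^t\leg rtE_{t,r}(n)=(t-1)\Delta_t\leg{12}\ell+o(1)\qquad(24n-1=t\ell^2,\ \ell\to\infty).
\end{equation}
Consider Hecke's Eisenstein series
\[
\mathcal E(\tau):=\sum_{m\ge0}c_t(m)q^m=c_t(0)+\sum_{r=1}^t\leg rtF_{t,r}(\tau),
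\]
and put $\eta_t(\tau):=\eta(t\tau)=\sum_{\ell\ge1}\leg{12}\ell q^{t\ell^2/24}$. Both $\mathcal E$ and $\eta\eta_t$ have weight one and character $\leg\cdot t$ on $\Gamma_0(t)$. Both are multiplied by $-i\sqrt t\,\tau$ under the Fricke involution $\tau\mapsto-\frac1{t\tau}$.

For a generating function $\cF$, let $E[\cF](n)$ be its coefficient of $q^\xi$ minus the Ford circle integrals with $c\le\sqrt\xi$. This is linear in $\cF$. For $\cF=1/\eta$, formula \eqref{eq:E} holds with $H_\gamma(w)=\frac1{cw}$, so $E[1/\eta](n)\to0$ by Lemma \ref{lem:Lambda}. By Lemma \ref{lem:ford}, the left-hand side of \eqref{eq:twist} is thus $E[\cF](n)+o(1)$, where from now on $\cF:=\mathcal E/\eta$.

\smallskip
\emph{Reduction to an inner product.}
The exponents of $\cF$ at the cusps lie in $\frac1t\Z-\frac1{24}$, so none is zero. Let $\omega_1$ be smooth, equal to $0$ on $(0,1]$, and equal to $1$ on $[2,\infty)$. At each cusp $\gamma\infty$, subtract from $\cF$ its principal part multiplied by $\omega_1(\im\gamma^{-1}\tau)$. The resulting function $\cF_0$ transforms like $\cF$ and decays exponentially at the cusps, together with its derivatives. As in Lemma \ref{lem:ford}, only the principal parts contribute to the Ford circle integrals. Hence
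\[
E[\cF](n)=\int_{i/\xi}^{1+i/\xi}\cF_0(\tau)e(-\xi\tau)\,d\tau+\sum_\rho\sum_{-\frac1{24}\le m<0}\Sigma_\rho(m,f_{\rho,m};n).
\]
Here $u^{3/2}f_{\rho,m}(u)$ is a constant multiple of \eqref{eq:Lambda}, with $\omega_1(\re w)$ and $e^{-2\pi mw}$ in place of $\omega$ and $G/\eta$. The proofs of Lemma \ref{lem:Lambda} and \eqref{eq:smooth} apply unchanged. Since $m<0$, Proposition \ref{prop:key}\,(2), with $T$ a small power of $\xi$, shows that the double sum tends to zero.

The integral equals $e^{2\pi}\xi^{1/4}W_\Psi(\xi,\sa(\xi^{-1}))$, where $\Psi(g,\jmath):=\cF_0(gi)/\jmath(i)$ is a smooth vector in $\cL^K$. By Lemma \ref{lem:hecke}\,(1) and Sobolev's inequality on a fixed compact set, $(1-\Pi)\Psi$ contributes $O(\ell^{-1/4+\e})$. In the real Weil representations, the only vectors of weight $\frac12$ are the Gaussians of positive index. So $\Pi\Psi$ corresponds to a holomorphic modular form $\theta$ of weight $\frac12$, and it contributes the coefficient of $q^\xi$ in $\theta$.

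Since $\Pi$ commutes with $\Mp(\A)$, the form $\theta$ has the same multiplier on $\Gamma_0(t)$ as $\cF$ and $\eta_t$. By Lemma \ref{lem:hecke}\,(2), its exponents at $\infty$ are at least $\frac t{24}$. The modular function $\theta/\eta_t$ is therefore holomorphic at $\infty$, and its order at $0$ is an integer which is at least $-\frac1{24}$. Thus it is constant, and
\[
\theta=\frac{\langle\cF_0,\eta_t\rangle}{\langle\eta_t,\eta_t\rangle}\,\eta_t.
\]
Principal parts are orthogonal to $\eta_t$ on closed horocycles. Hence $\langle\cF_0,\eta_t\rangle$ equals the regularized Petersson product $\langle\cF,\eta_t\rangle$, defined as a limit over truncated fundamental domains.

\smallskip
\emph{Evaluation.}
We use the method of Bruinier and Funke \cite{BF}. Put
\[
\mathcal S^+(\tau):=\sum_{m\ge0}\big(12\spt(m)+(24m-1)p(m)\big)q^{m-\frac1{24}}=-q^{-\frac1{24}}+\cdots.
\]
By Bringmann \cite{Bri} (see \cite[Section 3]{AA16}), there is a nonzero multiple $\mathcal S^-$ of $\int_{-\bar\tau}^{i\infty}\eta(z)(\tau+z)^{-3/2}dz$ such that $\eta\mathcal S$ has weight two on $\SL(\Z)$, where $\mathcal S:=\mathcal S^++\mathcal S^-$.

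Let $\mathcal R$ be one of the Fricke-invariant functions $1$ and $\cF/\eta_t$. The form $\mathcal R(\tau)(\eta\mathcal S)(t\tau)\,d\tau$ is invariant under $\Gamma_0(t)$. Its exterior derivative is a fixed nonzero multiple of the integrand of $\langle\mathcal R\eta_t,\eta_t\rangle$. Its pullback under the Fricke involution is $\frac1t\mathcal R(\tau)(\eta\mathcal S)(\tau)\,d\tau$. We apply Stokes' theorem and note that the boundary terms containing $\mathcal S^-$ tend to zero. It follows that $\langle\mathcal R\eta_t,\eta_t\rangle$ is a fixed nonzero multiple of the constant term of
\[
\mathcal R(\tau)\Big((\eta\mathcal S^+)(t\tau)+\frac1t(\eta\mathcal S^+)(\tau)\Big).
\]
For $\mathcal R=1$, this constant term is $-\frac{t+1}t$. For $\mathcal R=\cF/\eta_t$, it is
\[
\sum_{m=0}^{n_t}c_t(m)\Big(-p(n_t-m)+\frac{12\spt(n_t-m)+(t-24m)p(n_t-m)}t\Big)=-\frac{t^2-1}t\Delta_t.
\]
Therefore $\theta=(t-1)\Delta_t\eta_t$, which proves \eqref{eq:twist}.

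\smallskip
\emph{Nonvanishing.}
The class number $2c_t(0)$ is odd by genus theory. Moreover, $\spt(m)$ is odd whenever $24m-1$ is prime \cite{AGL,FO}. In the sum defining $\Delta_t$, the term $m=0$ thus lies in $\frac12+\Z$, while all other terms are integers. Hence $\Delta_t\ne0$. Finally, for any multiple $R$ of $t$, Lemma \ref{lem:ford} gives $E_{t,1}=\sum_{r\equiv1\ (\mathrm{mod}\ t)}E_{R,r}$, and the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
It suffices to treat $X<n\le2X$ for an integer $X\ge2$. For a complex measure $\mathfrak m$ on $0\le\im(\tau)\le\frac1X$, let $|\mathfrak m|_j$ be its total variation on the strip $\re(\tau)\in[\frac jX,\frac{j+1}X)+\Z$. Then
\begin{equation}\label{eq:sieve}
\sum_{X<n\le2X}\Big|\int e(-\xi\tau)\,d\mathfrak m\Big|^2\ll X\sum_{j\bmod X}|\mathfrak m|_j^2.
\end{equation}
Indeed, expanding $e^{2\pi\xi\im(\tau)}$ in its power series reduces this to measures on $\R$. That case follows by duality from the large sieve \cite[Theorem 7.7]{IK}, applied to a point of each strip where the dual trigonometric polynomial is largest.

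We now use Cauchy's formula on the line $\im(\tau)=\frac1X$, which does not depend on $n$. We deform the paths as in Lemma \ref{lem:Lambda} with $u=c/\sqrt X$. For $u\ge\frac12$, we move the Ford circle integrals to $\re(w)=4$. This gives
\[
E_{R,r}(n)=\sum_{\gamma,\ c\le\sqrt{2X}}\int e(-\xi\tau)\,d\mathfrak m_\gamma-\sum_{\gamma,\ X<c^2\le n}\int e(-\xi\tau)\,d\mathfrak m'_\gamma,
\]
with measures independent of $n$. Each measure is supported on boundedly many segments and circular arcs, on which $\im(\tau)\le\frac1X$ and $s:=|\tau-\frac ac|\ll\frac1{c\sqrt X}$. By \eqref{eq:form} and Lemma \ref{lem:B}, its density with respect to arc length is $\ll X^\e c^{-1/2}s^{-1/2-\e}$. Its mass on the $j$-th strip from $\frac ac$ is therefore $\ll X^\e(cX(1+|j|))^{-1/2}$.

If the paths of $\frac ac$ and $\frac{a'}{c'}$ meet the same strip, then, after a translation, $ac'-a'c\ll1$. Such fractions have distinct images in $\mathbb P^1(\mathbb F_p)$ for a fixed large prime $p$, so each strip meets $O(1)$ paths. For $\mathfrak m=\sum_\gamma\mathfrak m_\gamma$, the right-hand side of \eqref{eq:sieve} is consequently
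\[
\ll X^{1+\e}\sum_{c\le\sqrt{2X}}c\cdot\frac1{cX}\ll X^{\frac12+\e}.
\]
The same bound holds for $\sum_{X<c^2\le2X}e(yc^2)\mathfrak m'_\gamma$, uniformly in $y\in\R$. We detect the condition $c^2\le n$ by
\[
\mathbf 1_{c^2\le n}=\int_0^1e\big(y(c^2-n)\big)\sum_{k=0}^Xe(ky)\,dy.
\]
The inner sum has $L^1$-norm $O(\log X)$, so Minkowski's inequality proves the mean square bound. The last claim follows from Chebyshev's inequality.
\end{proof}

\end{document}
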